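# A one-inequality proof of the Boţ–Csetnek theorem on forward–backward penalty schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boţ and Csetnek proved that the forward–backward penalty scheme for $0\in Ax+Dx+N_C(x)$ converges weakly in average, and strongly when $A$ is strongly monotone. We give a short proof of their full theorem. Every conclusion is read off from one inequality, obtained by squaring the iteration. The proof does not use the cocoercivity of $D$, so the theorem holds for every monotone Lipschitz $D$, with the same step sizes. The other convergence theorems of their paper follow in a few more lines.

## 1. The theorem

Let $\mathcal H$ be a real Hilbert space. Throughout:

- $A:\mathcal H\rightrightarrows\mathcal H$ is maximally monotone;
- $D:\mathcal H\to\mathcal H$ is monotone and $L$-Lipschitz;
- $B:\mathcal H\rightrightarrows\mathcal H$ is monotone, and $C=\{x:0\in Bx\}$ is nonempty.

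Fix $\gamma\ge0$ such that $\langle a-a',x-x'\rangle\ge\gamma\|x-x'\|^2$ whenever $a\in Ax$ and $a'\in Ax'$. The value $\gamma=0$ is always allowed, and $A$ is *strongly monotone* if we can take $\gamma>0$. A single-valued $B$ is *$\mu$-cocoercive*, for $\mu>0$, if $\langle Bx-By,x-y\rangle\ge\mu\|Bx-By\|^2$ for all $x,y$.

The normal cone is $N_C(u)=\{p:\langle p,y-u\rangle\le0\ \ \forall y\in C\}$ for $u\in C$, and is empty for $u\notin C$. The support function of $C$ and the Fitzpatrick function of $B$ are
$$\sigma_C(q)=\sup_{y\in C}\langle y,q\rangle,\qquad \varphi_B(u,q)=\sup_{x\in\mathcal H,\ b\in Bx}\big(\langle u,b\rangle+\langle x,q\rangle-\langle x,b\rangle\big).$$
We write $J_M=(\mathrm{Id}+M)^{-1}$. The solution set is
$$S=\{x:0\in Ax+Dx+N_C(x)\}.$$

Let $(\lambda_n)$ and $(\beta_n)$ be positive sequences. We assume the hypotheses $(H_{fitz})$ of Boţ and Csetnek [3].

**(H1)** $A+N_C$ is maximally monotone and $S\ne\emptyset$.

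**(H2)** For every $p$ in the range of $N_C$, the following sequence is summable:
$$e_n(p)=\lambda_n\beta_n\Big[\sup_{y\in C}\varphi_B(y,p/\beta_n)-\sigma_C(p/\beta_n)\Big].$$

**(H3)** $\sum\lambda_n^2<\infty$ and $\sum\lambda_n=\infty$.

For a sequence $(x_n)$, put $\tau_n=\sum_{k\le n}\lambda_k$ and $z_n=\tau_n^{-1}\sum_{k\le n}\lambda_kx_k$.

**Theorem 1.** *Assume (H1)–(H3). Let $B$ be $\mu$-cocoercive, let $\limsup\lambda_n\beta_n<2\mu$, and let*
$$x_1\in\mathcal H,\qquad x_{n+1}=J_{\lambda_nA}(x_n-\lambda_nDx_n-\lambda_n\beta_nBx_n).$$

*(i) For every $u\in S$, the sequence $\|x_n-u\|$ converges, and so do the series*
$$\sum\|x_{n+1}-x_n\|^2,\qquad\sum\lambda_n\beta_n\langle Bx_n,x_n-u\rangle,\qquad\sum\lambda_n\beta_n\|Bx_n\|^2.$$
*In particular $x_{n+1}-x_n\to0$. If also $\liminf\lambda_n\beta_n>0$, then $\langle Bx_n,x_n-u\rangle\to0$, $\|Bx_n\|\to0$, and every weak cluster point of $(x_n)$ lies in $C$.*

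*(ii) The averages $z_n$ converge weakly to a point of $S$.*

*(iii) If $A$ is strongly monotone, then $x_n$ converges strongly to the unique point of $S$.*

The main theorem of [3] (Theorem 15, in the numbering of the June 2013 arXiv version) is this statement with $D$ cocoercive. An $\eta$-cocoercive operator is monotone and $\eta^{-1}$-Lipschitz, so Theorem 1 contains it.

## 2. Earlier proofs, and what is new

Attouch, Czarnecki and Peypouquet [1] proved the case $D=0$, $B=\nabla\Psi$, under a Fenchel-conjugate form of (H2). Boţ and Csetnek [3] extended their technique to cocoercive $B$ and $D$. That proof makes three passes:

1. Three successive estimates (Lemmas 12, 13 and 14) give (i).
2. Part (i) shows that $(\lambda_n\beta_n\|Bx_n\|)\in\ell^2$. A fourth estimate (Lemma 6) then gives (ii), through Theorem 7.
3. The fourth estimate is derived again with strong monotonicity to give (iii), through Theorem 8.

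Later work treats variants of the scheme. Czarnecki, Noun and Peypouquet [6] add a nonsmooth penalty, with gradients as forward operators. Banert and Boţ [2] take a backward step on $B$, and Boţ and Csetnek [4] add inertia to the Tseng-type scheme.

Two later analyses are closer to Theorem 1, but neither recovers it. Nimana and Petrot [8] allow several backward steps and use one long estimate. They assume that $D$ is cocoercive and that $0<\liminf\lambda_n\beta_n\le\limsup\lambda_n\beta_n<\mu$. Qu, Peypouquet and Staudigl [11] allow a monotone Lipschitz $D$ in an inertial scheme. They absorb the resulting error with an added Tikhonov term, and their step condition forces $\sup\lambda_n\beta_n<\mu/2$. The proof in [3] is the simplest earlier proof of the full statement that I know.

**The new proof** makes one pass with one inequality. Three choices make this possible.

- We compare the iteration with $u=J_{\lambda_nA}(u+\lambda_nv)$, where $v\in Au$, and square before estimating anything. The cross terms with $x_{n+1}-x_n$, which occupy Lemmas 12 and 13 of [3], never appear.
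- We measure both the length of the penalty step and the effect of the normal cone against one quantity, $P_n=\lambda_n\beta_n\langle Bx_n,x_n-u\rangle$.
- We allow an error proportional to $1+\|x_n-u\|^2$. This removes the need to track $\|Dx_n-Du\|^2$, and with it the cocoercivity of $D$.

| | Proof in [3] | Section 3 |
|---|---|---|
| One-step inequalities | five | one |
| Terms whose coefficients must be balanced | four | one |
| Opial–Passty lemma and a lemma on real sequences | quoted | needed cases proved in place |
| Sum theorem for maximally monotone operators | quoted | not needed |
| Assumption on $D$ | cocoercive | monotone and Lipschitz |

The individual tools are classical. The squaring is the usual proof that resolvents are firmly nonexpansive. Rescaling the normal vector is taken from [1, 3]. Step 2 below is the deterministic Robbins–Siegmund argument [12]. Step 3 uses the averaging argument of Bruck [5] and Passty [10], a form of Minty's trick, and Opial's uniqueness argument [9].

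We quote only two results, both also used in [3]:

- Bounded sequences in $\mathcal H$ have weakly convergent subsequences.
- Minty's theorem [7]: if $M$ is maximally monotone and $t>0$, then $J_{tM}$ is single-valued and defined on all of $\mathcal H$.

## 3. Proof of Theorem 1

Let $p\in N_C(u)$, so that $\sigma_C(p/\beta_n)=\langle u,p/\beta_n\rangle$. By the definition of $\varphi_B$,
$$\lambda_n\langle p-\beta_nb,\;x-u\rangle\le e_n(p)\qquad\text{whenever }b\in Bx.\tag{1}$$
Taking $(x,b)=(u,0)$ shows that $e_n(p)\ge0$.

Call $(u,w)$ a *test pair* if $w=v+Du+p$ for some $v\in Au$ and $p\in N_C(u)$. Thus $u\in S$ exactly when $(u,0)$ is a test pair.

### Step 1. The inequality

Choose $\delta>0$ such that $(1+\delta)\lambda_n\beta_n\le(2-3\delta)\mu$ for all large $n$. Fix a test pair and put
$$h_n=x_n-u,\qquad g_n=\lambda_n(\beta_nBx_n+Dx_n+v),\qquad P_n=\lambda_n\beta_n\langle Bx_n,h_n\rangle.$$
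Since $Bu=0$, cocoercivity gives $P_n\ge\mu\lambda_n\beta_n\|Bx_n\|^2\ge0$.

The iteration says that
$$h_{n+1}+a_n=h_n-g_n\qquad\text{for some }a_n\in\lambda_n(Ax_{n+1}-v).$$
Monotonicity of $A$ gives $\langle a_n,h_{n+1}\rangle\ge\gamma\lambda_n\|h_{n+1}\|^2$. Squaring both sides therefore yields
$$(1+2\gamma\lambda_n)\|h_{n+1}\|^2+\|a_n\|^2\le\|h_n\|^2-2\langle g_n,h_n\rangle+\|g_n\|^2.\tag{2}$$

For the inner product, use the monotonicity of $D$, and then (1) for the normal vector $p/\delta$:
$$\begin{aligned}\langle g_n,h_n\rangle&\ge P_n+\lambda_n\langle w-p,h_n\rangle\\&\ge(1-\delta)P_n+\lambda_n\langle w,h_n\rangle-\delta e_n(p/\delta).\end{aligned}\tag{3}$$

For the square, use Young's inequality, and then the choice of $\delta$ and the Lipschitz bound on $D$. For large $n$,
$$\begin{aligned}\|g_n\|^2&\le(1+\delta)\lambda_n^2\beta_n^2\|Bx_n\|^2+(1+\delta^{-1})\lambda_n^2\|Dx_n+v\|^2\\&\le(2-3\delta)P_n+c\lambda_n^2(1+\|h_n\|^2),\end{aligned}\tag{4}$$
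where $c=(1+\delta^{-1})(L^2+\|Du+v\|^2)$.

Insert (3) and (4) into (2). For large $n$ we obtain
$$\boxed{\ \|h_{n+1}\|^2+R_n+2\lambda_n\langle w,h_n\rangle\le\|h_n\|^2+\varepsilon_n(1+\|h_n\|^2).\ }\tag{$\star$}$$
Here
$$R_n=\|a_n\|^2+\delta P_n+2\gamma\lambda_n\|h_{n+1}\|^2,\qquad\varepsilon_n=c\lambda_n^2+2\delta e_n(p/\delta).$$
Both are nonnegative, and $\sum\varepsilon_n<\infty$ by (H2) and (H3).

### Step 2. Summation

First take $u\in S$ and $w=0$. By $(\star)$, the positive sequence $(1+\|h_n\|^2)\prod_{k\ge n}(1+\varepsilon_k)$ is eventually nonincreasing. The products tend to $1$, so $\|x_n-u\|$ converges. As $S\neq\emptyset$, the sequences $(x_n)$ and $(z_n)$ are bounded.

The last term of $(\star)$ is therefore summable for every test pair. Telescoping gives
$$\sup_N\Big(\sum_{n\le N}R_n+2\tau_N\langle w,z_N-u\rangle\Big)<\infty.\tag{5}$$

### Step 3. Proof of (ii)

Let $z$ be a weak cluster point of $(z_n)$. Dividing by $\tau_N\to\infty$ in (5) shows that $\langle w,z-u\rangle\le0$ for every test pair.

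Choose $t>0$ with $tL<1$. By (H1) and Minty's theorem,
$$u=J_{t(A+N_C)}(z-tDz),\qquad w=t^{-1}(z-u)-Dz+Du$$
defines a test pair. For this pair,
$$0\ge\langle w,z-u\rangle\ge(t^{-1}-L)\|z-u\|^2.$$
Hence $u=z$ and $w=0$, so $z\in S$.

Let $z'$ be another weak cluster point. Both points lie in $S$, so $\|x_n-z'\|^2-\|x_n-z\|^2$ converges by Step 2. Thus $\langle x_n,z-z'\rangle$ converges, and so do its averages $\langle z_n,z-z'\rangle$. Passing to the two subsequences gives $\langle z,z-z'\rangle=\langle z',z-z'\rangle$, that is, $z=z'$. The bounded sequence $(z_n)$ has exactly one weak cluster point, which proves (ii).

### Step 4. Proof of (i) and (iii)

Take $u\in S$ and $w=0$. Then (5) says that $\sum R_n<\infty$.

If $\gamma>0$, this gives $\sum\lambda_n\|x_{n+1}-u\|^2<\infty$. Since $\|x_n-u\|$ converges and $\sum\lambda_n=\infty$, we get $x_n\to u$. This holds for every $u\in S$, so $S$ is a single point. This proves (iii).

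For any $\gamma\ge 0$, the series $\sum\|a_n\|^2$ and $\sum P_n$ converge. Hence so does $\sum\lambda_n\beta_n\|Bx_n\|^2$, and so does $\sum\|g_n\|^2$, by (4). Since $x_n-x_{n+1}=a_n+g_n$, the series $\sum\|x_{n+1}-x_n\|^2$ converges too.

If $\liminf\lambda_n\beta_n>0$, it follows that $\langle Bx_n,x_n-u\rangle\to0$ and $\|Bx_n\|\to0$. If moreover $x_{n_k}\rightharpoonup x$, then
$$\mu\|Bx-Bx_{n_k}\|^2\le\langle Bx-Bx_{n_k},\,x-x_{n_k}\rangle\to0,$$
so $Bx=0$. This proves (i). ∎

## 4. The other convergence theorems of [3]

This section is not needed for Theorem 1. Steps 2 and 3 used the iteration only through $(\star)$, with $R_n\ge0$ and summable $\varepsilon_n\ge0$. For another scheme it is therefore enough to check $(\star)$ for every test pair.

### Set-valued penalties

**Theorem 2.** *Assume (H1)–(H3). Let $b_n\in Bx_n$ and $x_{n+1}=J_{\lambda_nA}(x_n-\lambda_nDx_n-\lambda_n\beta_nb_n)$. Suppose that*
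$$\kappa_n=\frac{\lambda_n\beta_n\|b_n\|}{1+\|x_n\|}$$
*is square-summable. Then conclusions (ii) and (iii) of Theorem 1 hold.*

*Proof.* Replace $Bx_n$ by $b_n$ in $g_n$ and $P_n$. Inequalities (2) and (3) did not use cocoercivity, and we take $\delta=1$ in (3). In place of (4), the definition of $g_n$ gives
$$\|g_n\|^2\le c'(\kappa_n^2+\lambda_n^2)(1+\|h_n\|^2),$$
with $c'$ independent of $n$. So $(\star)$ holds with $R_n=2\gamma\lambda_n\|h_{n+1}\|^2$ and $\varepsilon_n=c'(\kappa_n^2+\lambda_n^2)+2e_n(p)$. Steps 2 and 3 and the proof of (iii) apply unchanged. ∎

This contains Theorems 7 and 8 of [3], which assume that $D$ is cocoercive and $(\lambda_n\beta_n\|b_n\|)\in\ell^2$. It also applies whenever $B$ is monotone and Lipschitz and $(\lambda_n\beta_n)\in\ell^2$, a condition that can be checked before running the scheme.

### The Tseng-type scheme

**Theorem 3** ([3, Theorems 20 and 21]). *Assume (H1)–(H3). Let $B:\mathcal H\to\mathcal H$ be monotone and $\mu^{-1}$-Lipschitz, and let $\limsup(\lambda_n\beta_n/\mu+\lambda_nL)<1$. Put $F_n=\lambda_n(D+\beta_nB)$ and*
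$$y_n=J_{\lambda_nA}(x_n-F_nx_n),\qquad x_{n+1}=y_n+F_nx_n-F_ny_n.$$
*Then conclusions (ii) and (iii) of Theorem 1 hold.*

*Proof.* The Lipschitz bound on $F_n$ gives $\delta>0$ such that $\|x_{n+1}-y_n\|^2\le(1-2\delta)\|x_n-y_n\|^2$ for large $n$. Fix a test pair. Since $x_n-x_{n+1}\in\lambda_nAy_n+F_ny_n$, monotonicity of $A$ and $D$ and inequality (1) give
$$\langle x_n-x_{n+1},y_n-u\rangle\ge\gamma\lambda_n\|y_n-u\|^2+\lambda_n\langle w,y_n-u\rangle-e_n(p).$$
Insert these two bounds into the identity
$$\|h_{n+1}\|^2-\|h_n\|^2=\|x_{n+1}-y_n\|^2-\|x_n-y_n\|^2-2\langle x_n-x_{n+1},y_n-u\rangle,$$
and use $2\lambda_n\langle w,x_n-y_n\rangle\le\delta\|x_n-y_n\|^2+\lambda_n^2\|w\|^2/\delta$. The result is $(\star)$ with
$$R_n=\delta\|x_n-y_n\|^2+2\gamma\lambda_n\|y_n-u\|^2,\qquad\varepsilon_n=2e_n(p)+\lambda_n^2\|w\|^2/\delta.$$
Steps 2 and 3 give (ii).

If $\gamma>0$ and $u\in S$, then $\sum R_n<\infty$ gives $x_n-y_n\to0$ and $\liminf\|y_n-u\|=0$. The convergent sequence $\|x_n-u\|$ therefore tends to $0$, which gives (iii). ∎

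The underlying estimate is Tseng's [13], as in [3, Lemma 19]. Putting it in the form $(\star)$ removes the second sequence of averages used in [3].

### Compositions with linear operators

Let $\mathcal G$ be a real Hilbert space, let $K:\mathcal H\to\mathcal G$ be bounded and linear, and let $A_2$ be maximally monotone on $\mathcal G$. Let $B$ be single-valued. Consider
$$0\in Ax+K^*A_2Kx+Dx+N_C(x).\tag{6}$$
Assume that (6) has a solution, that $A+N_C$ is maximally monotone, and that (H2) and (H3) hold. Following [3], define on $\mathcal H\times\mathcal G$
$$\tilde A(x,y)=Ax\times A_2^{-1}y,\qquad\tilde D(x,y)=(Dx+K^*y,\,-Kx),\qquad\tilde B(x,y)=(Bx,0).$$

The map $\tilde D$ is monotone and Lipschitz. The zero set of $\tilde B$ is $\tilde C=C\times\mathcal G$. Its normal vectors are the pairs $(p,0)$ with $p$ normal to $C$, and they give the same numbers $e_n(p)$. The operator $\tilde A+N_{\tilde C}=(A+N_C)\times A_2^{-1}$ is maximally monotone. The solutions of (6) are exactly the first coordinates of the zeros of $\tilde A+\tilde D+N_{\tilde C}$. So (H1)–(H3) hold in the product space, and Theorem 3 applied there is Theorem 24 of [3].

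Remark 25 of [3] rules out the forward–backward scheme here because $\tilde D$ is not cocoercive. Theorem 1 has no such restriction. Applied in the product space, it gives the following result.

**Corollary 4.** *In this setting, let $B$ be $\mu$-cocoercive, let $\limsup\lambda_n\beta_n<2\mu$, and let*
$$\begin{aligned}x_{n+1}&=J_{\lambda_nA}\big(x_n-\lambda_n(Dx_n+K^*y_n)-\lambda_n\beta_nBx_n\big),\\ y_{n+1}&=J_{\lambda_nA_2^{-1}}(y_n+\lambda_nKx_n).\end{aligned}$$
*Then $z_n$ converges weakly to a solution of (6). If $A$ and $A_2^{-1}$ are strongly monotone, then $x_n$ converges strongly to the unique solution.*

This scheme evaluates each of $B$, $D$, $K$ and $K^*$ once per step, where the Tseng-type scheme evaluates each twice. It also doubles the bound on $\limsup\lambda_n\beta_n$.
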